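\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\square$}

\begin{document}

\title{Smooth Calibration, Finite Recall, and Shifted Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Foster and Hart (2018) that a
forecaster can be \emph{smoothly calibrated} by following a deterministic,
stationary, finite-recall rule with values in a finite grid, even when the
forecasts are leaked. The rule hedges against past errors, weighted by a
\emph{tent} in both the forecast and the date. The tent is the probability
that two periods share a bin of a \emph{randomly shifted} partition, and so
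the analysis reduces to expanding one sum of squares. The only nonelementary
tool is Brouwer's fixed-point theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

How much must a forecaster remember? Suppose that she announces a probability
of rain every evening, and wants it to rain on about $40\%$ of the days for
which she said something near $40\%$, and likewise for every other value. This
requirement is called \emph{smooth calibration}. Foster and Hart (2018) proved
that she can meet it, whatever the weather, with no coin, no calendar, finitely
many possible announcements, and a record of only the last $R$ days.

Here is a way to do so. Call the \emph{error} of a day its outcome ($1$ for
rain, $0$ otherwise) minus its forecast. To examine a candidate forecast, add
up the past errors, using weights that fall linearly to zero with the age of
the day, and also with the distance between that day's forecast and the
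candidate. A positive total suggests raising the candidate, and a negative
total suggests lowering it. Announce a candidate whose total is about zero, or
points out of the interval $[0,1]$.

To see why this works, plot the pairs (date, forecast) in the plane, and lay a
sheet of graph paper over them with a random offset. The weight that one day
gives to another is exactly the chance that the two fall in the same box.
Consequently, when we square the total error in each box and add up, the
expected cross terms are the very quantities that the forecaster has kept
down. For some offset, then, the errors largely cancel within the boxes. The
boxes are narrow in the forecast direction, so a continuous weighting of the
forecasts preserves this cancellation. They have finite length in the time
direction, so the rule has finite recall.

Section \ref{s:model} states the theorem, and Sections
\ref{s:procedure}--\ref{s:smooth} carry out this argument in any dimension.

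\subsection{Literature}

Exact-forecast calibration requires randomization (Oakes 1985), and can be
achieved with it (Foster and Vohra 1998). Kakade and Foster (2004) showed that
a continuous variant, \emph{weak calibration}, can be achieved
deterministically. The proof of Foster and Hart (2018) adds discounting and
then truncation to an online regression algorithm, runs the result on an
approximate basis of the Lipschitz functions, takes a fixed point, and finally
passes from weak to smooth calibration.

The simplest earlier proof of deterministic smooth calibration that we know of
is by \emph{forecast hedging} (Foster and Hart 2021). It goes through
continuous calibration, and invokes Proposition 13 of the 2018 paper for its
last step. It yields scores that tend to zero, but it uses the errors
accumulated over the entire past, and so does not give finite recall. The
proof below gives all the properties together, with no regression,
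discounting, or truncation, and with no approximating family of test functions
or continuous binnings.

Its ingredients have the following sources. Hedging against a kernel-weighted
sum of past errors by means of a fixed point is the K29 strategy of
\emph{defensive forecasting} (Vovk, Nouretdinov, Takemura, and Shafer 2005);
our procedure is a grid version of K29 with a particular kernel, in which the
date serves as side information. The representation of a tent by randomly
shifted bins is the \emph{random binning} of Rahimi and Recht (2007), and
B\l asiok, Gopalan, Hu, and Nakkiran (2023) use such bins to measure
calibration. In the time coordinate our computation is that of van der
Corput's (1931) inequality. For \emph{bounded recall} in approachability see
Lehrer and Solan (2009), whom Foster and Hart cite for the alternative of
restarting. Closest to our treatment of time are Schneider and Vodrahalli
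(2024), who get stationary no-regret algorithms by averaging the actions of an
algorithm over all restart times; we average the accumulated errors instead,
and hedge once. What we add is the observation that one tent, in date and
forecast together, takes care of finite recall, stationarity, and all the
Lipschitz tests at once.

\section{Calibration: Model and Result\label{s:model}}

The definitions in this section are those of Foster and Hart (2018).

\subsection{The Calibration Game}

Fix a nonempty compact convex set $C\subset\mathbb{R}^m$ and a nonempty set
$A\subseteq C$. In period $t=1,2,\ldots$ the forecaster selects a
\emph{forecast} $c_t\in C$ and an opponent selects an \emph{action}
$a_t\in A$; both know the earlier play. A \emph{deterministic procedure} gives
$c_t$ as a function of $(c_1,a_1,\ldots,c_{t-1},a_{t-1})$. It is
\emph{stationary with recall} $R$ if one and the same function of
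$(c_{t-R},a_{t-R},\ldots,c_{t-1},a_{t-1})$ gives $c_t$ for all $t>R$. A
\emph{$\delta$-grid} is a finite subset of $C$ that comes within
distance\footnote{Norms are Euclidean, superscripts denote coordinates, and
$[z]_+:=\max\{z,0\}$.} $\delta$ of every point of $C$.

\subsection{Smooth Calibration and Leaky Forecasts}

An \emph{$L$-smoothing function} is a map $\Lambda:C\times C\to[0,1]$ such
that, for each $c\in C$, we have $\Lambda(c,c)=1$ and $\Lambda(\cdot,c)$ is
$L$-Lipschitz. Write $b_t:=a_t-c_t$ for the \emph{error} in period $t$. The
\emph{smoothed score} after $T$ periods is
\[
K_T^\Lambda:=\frac1T\sum_{t=1}^T\frac{1}{W_t}
\Bigl\|\sum_{s=1}^T\Lambda(c_s,c_t)\,b_s\Bigr\|,
\qquad\text{where}\quad W_t:=\sum_{s=1}^T\Lambda(c_s,c_t).
\]
A deterministic procedure is \emph{$(\varepsilon,L)$-smoothly calibrated} if,
for some $T_0$, it ensures $K_T^\Lambda\le\varepsilon$ for all $T>T_0$, all
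$L$-smoothing functions $\Lambda$, and all strategies of the opponent. It is
\emph{leaky} if this remains true when the opponent sees $c_t$ before choosing
$a_t$.

\subsection{Result}

We will prove Theorem 1 of Foster and Hart (2018):

\begin{theorem}\label{th:main}
Given $\varepsilon>0$ and $L<\infty$, some deterministic procedure is
$(\varepsilon,L)$-smoothly calibrated, leaky, and stationary with finite
recall $R$, and has all its forecasts in a $\delta$-grid. The numbers $R$ and
$\delta$ depend only on $\varepsilon$, $L$, $m$, and a bound $\alpha>0$ on the
diameter of $C$.
\end{theorem}

Translating $C$ and dividing by $\alpha$ merely replaces $(\varepsilon,L)$
with $(\varepsilon/\alpha,\alpha L)$, and increasing $L$ strengthens the
claim. We therefore assume from now on that
\[
C\subseteq[0,1]^m,\qquad \operatorname{diam}C\le1,\qquad L\ge1;
\]
in particular, $\|b_t\|\le1$. We define the procedure in Section
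\ref{s:procedure}, bound the numerators of $K_T^\Lambda$ in Section
\ref{s:weak}, and deal with the denominators in Section \ref{s:smooth}.

\section{The Tent Procedure\label{s:procedure}}

The procedure has one parameter, an integer $n\ge1$. Put
\[
R:=n^2(n+1)^m\qquad\text{and}\qquad\delta:=\frac{1}{2Rn\sqrt m},
\]
and fix a $\delta$-grid $D$, listed in some order. In period $t$ define
$G_t:C\to\mathbb{R}^m$ by
\begin{equation}\label{eq:G}
G_t(c):=\sum_{s<t}\Bigl[1-\frac{t-s}{R}\Bigr]_+\,
\prod_{i=1}^m\bigl[1-n|c^i-c_s^i|\bigr]_+\;b_s .
\end{equation}
The \emph{tent procedure} forecasts the first point $c_t\in D$ that satisfies
\begin{equation}\label{eq:hedge}
G_t(c_t)\cdot(a-c_t)\le\frac12\qquad\text{for all }a\in C.
\end{equation}

\begin{lemma}\label{l:exists}
After every history, $D$ contains such a point.
\end{lemma}

\begin{proof}
The map that sends $c\in C$ to the point of $C$ nearest to $c+G_t(c)$ is
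continuous, so by Brouwer's theorem\footnote{A continuous map of a nonempty
compact convex subset of $\mathbb{R}^m$ into itself has a fixed point. The
consequence drawn here is the variational inequality of Hartman and
Stampacchia (1966).} it has a fixed point $p$. Since $p$ is the point of the
convex set $C$ nearest to $p+G_t(p)$, we have $G_t(p)\cdot(a-p)\le0$ for all
$a\in C$.

The time weights in (\ref{eq:G}) add up to at most $R/2$, and each product
over $i$ takes values in $[0,1]$ and is $n\sqrt m$-Lipschitz in $c$. Hence
$\|G_t\|\le R/2$, and $G_t$ is $(Rn\sqrt m/2)$-Lipschitz. Take $d\in D$ with
$\|d-p\|\le\delta$. For all $a\in C$,
\begin{align*}
G_t(d)\cdot(a-d)
&=G_t(p)\cdot(a-p)+G_t(p)\cdot(p-d)+\bigl(G_t(d)-G_t(p)\bigr)\cdot(a-d)\\
&\le0+\frac R2\,\delta+\frac{Rn\sqrt m}{2}\,\delta\le\frac12,
\end{align*}
as required.
\end{proof}

\section{Weak Calibration\label{s:weak}}

We now show that the errors average out under every Lipschitz weighting of the
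forecasts.

\begin{proposition}\label{p:weak}
For every sequence of actions, every $T\ge R$, and every $L$-Lipschitz
function $w:C\to[0,1]$, the tent procedure satisfies
\[
\frac1T\Bigl\|\sum_{t=1}^Tw(c_t)\,b_t\Bigr\|\le\frac{3+L\sqrt m}{n}.
\]
\end{proposition}

\begin{proof}
\emph{(i) Shifted bins.} Fix the play, and put
$x_t:=(t/R,\,nc_t)\in\mathbb{R}^{m+1}$. Given $u\in[0,1)^{m+1}$, sort the
periods $1,\ldots,T$ into nonempty \emph{bins} according to the integer vector
$\lfloor x_t+u\rfloor$. Its first coordinate takes at most $T/R+2\le3T/R$
values, and its other coordinates lie in $\{0,\ldots,n\}$. So there are at
most $(3T/R)(n+1)^m=3T/n^2$ bins. Two forecasts in the same bin are at
distance at most $\sqrt m/n$. For a bin $Q$, write $B_Q:=\sum_{t\in Q}b_t$.

\emph{(ii) The sum of squares.} Let $u$ be uniformly distributed. If $y,y'$
are reals and $v$ is uniform on $[0,1)$, then
$\lfloor y+v\rfloor=\lfloor y'+v\rfloor$ with probability $[1-|y-y'|]_+$. The
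coordinates of $u$ are independent, so the probability that periods $s<t$
share a bin is exactly the coefficient of $b_s$ in $G_t(c_t)$. Expanding the
squares and using (\ref{eq:hedge}) with $a=a_t$ gives
\[
\mathbb{E}\sum_Q\|B_Q\|^2
=\sum_{t=1}^T\|b_t\|^2+2\sum_{t=1}^TG_t(c_t)\cdot b_t\le2T.
\]
Fix a $u$ with $\sum_Q\|B_Q\|^2\le2T$. By the Cauchy--Schwarz inequality,
\[
\sum_Q\|B_Q\|\le\sqrt{\frac{3T}{n^2}\cdot2T}\le\frac{3T}{n}.
\]

\emph{(iii) The weights.} In each bin $Q$, replace all the weights $w(c_t)$
with one of them, say $w_Q\in[0,1]$. No weight changes by more than
$L\sqrt m/n$, and so
\[
\Bigl\|\sum_{t=1}^Tw(c_t)\,b_t\Bigr\|
\le\sum_Qw_Q\|B_Q\|+\frac{L\sqrt m}{n}\,T
\le\frac{3+L\sqrt m}{n}\,T.
\]
Dividing by $T$ gives the claim.
\end{proof}

\section{Smooth Calibration\label{s:smooth}}

An individual denominator $W_t$ may be as small as $1$, but the sum of the
reciprocals is bounded independently of $T$.\footnote{The cubes below are
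those of Lemma 11 in Foster and Hart (2018). Summing reciprocals, a familiar
device in kernel regression (cf.\ Devroye and Wagner 1980), replaces their
division into good and bad cubes.}

\begin{lemma}\label{l:W}
For all $c_1,\ldots,c_T\in C$ and every $L$-smoothing function,
$\sum_{t=1}^T1/W_t\le2M$, where $M:=\lceil2L\sqrt m\,\rceil^m$.
\end{lemma}

\begin{proof}
Partition $[0,1]^m$ into $M$ cubes of diameter at most $1/(2L)$. When $c_s$
and $c_t$ share a cube, $\Lambda(c_s,c_t)\ge\Lambda(c_t,c_t)-1/2=1/2$. Thus,
if a cube contains the forecasts of exactly $k\ge1$ periods, each of these
periods has $W_t\ge k/2$, and together they contribute at most $2$ to the sum.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{th:main}]
Use the tent procedure with $n:=\lceil2M(3+L\sqrt m)/\varepsilon\rceil$. It is
well defined by Lemma \ref{l:exists}, it is deterministic, and its forecasts
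lie in $D$. The forecast $c_t$ is determined by the function $G_t$, which
involves only the last $R$ periods, and their dates only through the lags
$t-s$. The procedure is therefore stationary with recall $R$.

Let $T\ge R$ and let $\Lambda$ be an $L$-smoothing function. Proposition
\ref{p:weak}, applied to each $w=\Lambda(\cdot,c_t)$, and Lemma \ref{l:W} give
\[
K_T^\Lambda\le\frac{3+L\sqrt m}{n}\sum_{t=1}^T\frac1{W_t}
\le\frac{2M(3+L\sqrt m)}{n}\le\varepsilon.
\]
This holds for every sequence of actions, however it was chosen, and so it
holds also when the forecasts are leaked.
\end{proof}

\bigskip

\noindent\textbf{Remarks.} \emph{(a) Sizes.} For fixed $m$ and
$\varepsilon\le1$ we have $n=\mathrm{O}(L^{m+1}/\varepsilon)$,
$T_0=R=\mathrm{O}(n^{m+2})$, and $1/\delta=\mathrm{O}(n^{m+3})$.

\emph{(b) What the forecaster uses.} Formula (\ref{eq:G}) contains only the
actions and the grid forecasts that were actually announced. The fixed point
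$p$ and the shift $u$ belong to the analysis, and need not be computed or
remembered.

\emph{(c) Fixed points.} The appeal to Brouwer's theorem is to be expected:
when $A=C$, leaky smoothly calibrated procedures locate approximate fixed
points of any continuous map of $C$ into itself (Foster and Hart 2018,
Section 2.3).

\emph{(d) Weak calibration and Nash dynamics.} Proposition \ref{p:weak} also
proves Theorem 10 of Foster and Hart (2018), on weak calibration with finite
recall. Their Nash dynamics (Section 6 there) accept any deterministic
smoothly calibrated procedure, and so may be run with the tent procedure.

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\leftmargin 1.8em \itemindent -1.8em}

\item B\l asiok, J., P. Gopalan, L. Hu, and P. Nakkiran (2023), ``A Unifying
Theory of Distance from Calibration,'' \emph{ACM Symposium on Theory of
Computing}; arXiv:2211.16886.

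\item Devroye, L. P. and T. J. Wagner (1980), ``Distribution-Free Consistency
Results in Nonparametric Discrimination and Regression Function Estimation,''
\emph{Annals of Statistics} 8, 231--239.

\item Foster, D. P. and S. Hart (2018), ``Smooth Calibration, Leaky Forecasts,
Finite Recall, and Nash Dynamics,'' \emph{Games and Economic Behavior} 109,
271--293; arXiv:2210.07152.

\item Foster, D. P. and S. Hart (2021), ``Forecast Hedging and Calibration,''
\emph{Journal of Political Economy} 129, 3447--3490; arXiv:2210.07169.

\item Foster, D. P. and R. V. Vohra (1998), ``Asymptotic Calibration,''
\emph{Biometrika} 85, 379--390.

\item Hartman, P. and G. Stampacchia (1966), ``On Some Non-Linear Elliptic
Differential-Functional Equations,'' \emph{Acta Mathematica} 115, 271--310.

\item Kakade, S. M. and D. P. Foster (2004), ``Deterministic Calibration and
Nash Equilibrium,'' \emph{Conference on Learning Theory}.

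\item Lehrer, E. and E. Solan (2009), ``Approachability with Bounded Memory,''
\emph{Games and Economic Behavior} 66, 995--1004.

\item Oakes, D. (1985), ``Self-Calibrating Priors Do Not Exist,''
\emph{Journal of the American Statistical Association} 80, 339.

\item Rahimi, A. and B. Recht (2007), ``Random Features for Large-Scale Kernel
Machines,'' \emph{Advances in Neural Information Processing Systems} 20,
1177--1184.

\item Schneider, J. and K. Vodrahalli (2024), ``Online Learning with Bounded
Recall,'' \emph{International Conference on Machine Learning};
arXiv:2205.14519.

\item van der Corput, J. G. (1931), ``Diophantische Ungleichungen I. Zur
Gleichverteilung Modulo Eins,'' \emph{Acta Mathematica} 56, 373--456.

\item Vovk, V., I. Nouretdinov, A. Takemura, and G. Shafer (2005), ``Defensive
Forecasting for Linear Protocols,'' \emph{Algorithmic Learning Theory};
arXiv:cs/0506007.

\end{list}

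\end{document}
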